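\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{rk}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\clog}[2]{\Omega_{#1}(\log #2)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aff}{Aff}

\title{Almost ample logarithmic cotangent bundles\\ along hypersurfaces of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

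\begin{document}
\maketitle

\begin{abstract}
We show that on any smooth projective variety of dimension $n$, the logarithmic cotangent bundle along $4n-2$ general hyperplane sections, or along $2n$ general hypersurface sections of arbitrary degrees at least two, is almost ample. Both numbers are optimal on $\P^n$. We also treat arrangements of mixed degrees, and obtain necessary and sufficient conditions in terms of the total degree. This extends the theorem of \cite{Der24} on general hyperplane arrangements in $\P^n$.
\end{abstract}

\section{Introduction}
\subsection{Positivity of logarithmic pairs}

Let $X$ be a smooth complex projective variety of dimension $n\geq2$, and let $D=D_1+\cdots+D_c$ be a divisor with simple normal crossings. Write $L$ for the tautological line bundle on $\P(\clog{X}{D})$. The lift of an entire curve of $X\setminus D$ lies in the augmented base locus $\B_+(L)$, so one would like this locus to be small.

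It cannot be empty when $D\neq0$. Over $D_J=\bigcap_{i\in J}D_i$, the residues define a trivial quotient of rank $|J|$, hence a subvariety $\widetilde D_J\subset\P(\clog{X}{D})$, which lies in $\B_+(L)$ when $0<|J|<n$.

\begin{Def}[\cite{BD18}, \cite{DR24}]
The bundle $\clog{X}{D}$ is \emph{almost ample} if $\B_+(L)$ is the union of the $\widetilde D_J$ with $0<|J|<n$. It is \emph{ample modulo boundary} if the image of $\B_+(L)$ in $X$ is contained in $D$.
\end{Def}

Two kinds of examples are known. The first uses hyperplanes in $\P^n$. Noguchi \cite{Nog86} treated six lines in $\P^2$, and Darondeau and Rousseau \cite{DR24} treated $\binom{n+2}{2}$ hyperplanes. D\'erand then found an exact criterion. For general arrangements it reads as follows.

\begin{Theo}[D\'erand \cite{Der24}]\label{derand}
Let $D$ be a general arrangement of $c$ hyperplanes in $\P^n$. If $c\geq4n-2$, then $\clog{\P^n}{D}$ is almost ample. Otherwise it is not ample modulo boundary.
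\end{Theo}

The second kind exists on every variety, but needs very large degrees.

\begin{Theo}[Brotbek--Deng \cite{BD18}]\label{bd}
Let $X\subset\P^N$ be smooth of dimension $n$. If $D$ is the sum of $c\geq n$ general hypersurface sections of degree $d\geq(4n)^{n+2}$, then $\clog{X}{D}$ is almost ample.
\end{Theo}

Darondeau and Rousseau ask, in the introduction of \cite{DR24}, what the optimal degree bound becomes when more components are allowed. The present paper addresses this question.

\subsection{Results}

Throughout, $X\subset\P^N$ is smooth and connected of dimension $n\geq2$. The divisor $D_i$ is cut out on $X$ by a general hypersurface of degree $d_i\geq1$, and $\deg D=\sum_id_i$.

\begin{Main}[Theorem \ref{thmA}]
Assume that
\[\sum_{i=1}^c\min(d_i,2)\geq4n-1,\]
and, in the case $c=2n$, that no $d_i$ equals $1$. Then $\clog{X}{D}$ is almost ample. In particular, this holds as soon as $c\geq2n$ and all $d_i\geq2$.
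\end{Main}

Thus, with $2n$ components, the bound $(4n)^{n+2}$ of Theorem \ref{bd} can be replaced by $2$. With $3n$ components, a bound on the total degree is enough.

\begin{Main}[Theorem \ref{thmB}]
Assume that $c\geq3n$. Then $\clog{X}{D}$ is almost ample if $\deg D\geq4n-1$. If $X$ is not a linear subspace, it suffices that $\deg D\geq4n-3$.
\end{Main}

Together with Theorem \ref{derand}, this shows that $4n-2$ general hyperplane sections are enough on every $X$. For $n\geq3$, it also shows that linear spaces are the only varieties on which $4n-3$ are not enough.

On projective space, the bound $4n-1$ is optimal.

\begin{Main}[Theorem \ref{thmC}]
Let $X=\P^n$, and assume that some $d_i\geq2$. If $\deg D\leq4n-2$, then $\clog{\P^n}{D}$ is not ample modulo boundary. Consequently,
\[\clog{\P^n}{D}\text{ is almost ample}\iff\text{it is ample modulo boundary}\iff\deg D\geq4n-1\]
in each of the following cases:
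\begin{enumerate}
\item $c\geq3n$;
\item all $d_i\leq2$, and $D$ is not the sum of one hyperplane and $2n-1$ quadrics.
\end{enumerate}
In particular, $c$ general quadrics give an almost ample bundle if and only if $c\geq2n$.
\end{Main}

These results fall short of a classification of all multidegrees. We do not decide the single multidegree excluded in the second case. For $c<3n$, the total degree is not always the only constraint (Remark \ref{toric}). We also do not determine the least number of components of a fixed degree $d\geq3$, which by Theorem A is at most $2n$. Finally, our genericity condition is not explicit, unlike that of \cite{Der24}.

As in \cite{Nog86}, \cite{DR24} and \cite{Der24}, we study the fibres of the map defined by the global logarithmic $1$-forms. For hyperplanes in $\P^n$ these fibres are linear spaces, which is the key fact in \cite{Der24}. In our setting they can be arbitrary. We bound their families by counting conditions at general points. Dimension counts of this kind for excess intersections are due to Benoist \cite{Ben11} and to Tseng \cite{Tse17}, who stratifies by the linear span. Our Hilbert function estimates adapt the method of Castelnuovo (see \cite{ACGH}, Chapter III). For $c=2n$ there is no excess intersection, and the Hodge index theorem supplies the missing inequality.

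\subsection{Organization of the paper}

Section \ref{s:proj} estimates the number of conditions that a family of tangent vectors imposes on hypersurfaces. In section \ref{s:pos}, we translate almost ampleness into these terms and prove Theorems B and A. Theorem C is proved in section \ref{s:lines}. Section \ref{s:app} gives an application to orbifold pairs.

\section{Some projective geometry}\label{s:proj}
\subsection{The space of tangent vectors}

Let $W=\C^{N+1}$, and let $\widehat T\subset W\otimes\O_X$ be the bundle of tangent spaces to the affine cone over $X$. The bundle $\cA=\widehat T\otimes\O_X(1)$ fits in the Euler sequence $0\to\O_X\to\cA\to T_X\to0$. Its total space
\[\T=\{[x:v]\in\P^{2N+1}\;;\;x\neq0,\ [x]\in X,\ v\in\widehat T_x\}\]
has dimension $2n+1$. Let $\Sigma\subset\T$ be the locus where $v\in\C x$. The two-dimensional group $\Aff$ of substitutions $v\mapsto\alpha v+\alpha'x$, with $\alpha\neq0$, acts freely on $\T\setminus\Sigma$.

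For $G\in S^dW^*$ and $\tau\in\C$, put
\[E_{G,\tau}(x,v)=dG_x(v-\tau x)=dG_x(v)-d\cdot\tau\, G(x).\]

In this section, $\Gamma\subset\T$ is a complete irreducible subvariety of positive dimension, not contained in $\Sigma$. The projection $x\colon\Gamma\to X$ is finite, since $\T\to X$ is affine. Inside $H^0(\Gamma,\O(1))$, consider
\[U=\{\ell(x)\;;\;\ell\in W^*\},\qquad V=\{\ell(v)\;;\;\ell\in W^*,\ \ell(x)=0\text{ on }\Gamma\}.\]
Set $a=\dim U-1$ and $b=\dim(U+V)-1$, and let $r$ be the dimension of the span of $\Gamma$ in $\P^{2N+1}$. Then $1\leq a\leq b\leq r$.

Let $h_\Gamma(d,\tau)$ be the rank of the map $G\mapsto E_{G,\tau}|_\Gamma$ on $S^dW^*$. It is also the dimension of the span of the tensors $x^{d-1}(v-\tau x)\in S^dW$. Letting $\tau\to\infty$ and using semicontinuity, we get
\begin{equation}\label{generic}
h_\Gamma(d,\tau)\geq\dim U^d\geq ad+1\qquad\text{for general }\tau.
\end{equation}
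The rank can be much smaller for special $\tau$, and we need to control this.

We say that $\Gamma$ has \emph{constant direction} if there are $\alpha\in\C$ and $p\in W$ with $v-\alpha x\in\C p$ on $\Gamma$. For every $\tau$,
\begin{equation}\label{two}
h_\Gamma(d,\tau)\geq2\quad\text{if $d\geq2$, or if $\Gamma$ does not have constant direction.}
\end{equation}
For $d\geq2$, this holds because a non-zero element of $S^dW$ has only finitely many linear factors up to scalars.

\begin{Lem}\label{span}
The variety $\Gamma$ lies in a linear subspace of dimension $a+b+1$ which is determined by $b+1$ general points of $\Gamma$. If $V=0$, this subspace is determined by any $a$ points of $\Gamma$ chosen generally.
\end{Lem}

\begin{proof}
Let $\Pi\subset W$ be the span of the vectors $x$. The pairs $(x,v\bmod\Pi)$ span a subspace of $W\oplus W/\Pi$ of dimension $b+1$. Both this subspace and $\Pi$ are spanned by the values at $b+1$ general points. Its inverse image in $W\oplus W$ has dimension $a+b+2$. If $V=0$, this inverse image is $\Pi\oplus\Pi$, and $\Pi$ is spanned by $x_1,v_1,x_2,\dots,x_a$ for general points $[x_j:v_j]$.
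\end{proof}

\subsection{Curves lying over a line}

\begin{Lem}\label{lines}
If $\Gamma$ is the graph of a section of $\cA$ over a line $l\subset X$, then $h_\Gamma(d,\tau)\geq d$ for all $\tau$. Such graphs form a family of dimension at most $4n$, and at most $4n-2$ if $X$ is not linear.
\end{Lem}

\begin{proof}
Suppose that $\ell(x)=0$ and $\ell(v)\neq0$ on $\Gamma$ for some $\ell$. Then the forms $G=\ell P$ give the sections $\ell(v)P(x)$, which span a space of dimension $d$. Otherwise $v=Mx$ for a non-scalar endomorphism $M$ of the plane underlying $l$. The derivation defined by $M-\tau$ on binary forms of degree $d$ has either distinct eigenvalues or a single Jordan block. Its rank is therefore at least $d$.

The lines of $X$ form a family of dimension at most $2n-2$. Since $\widehat T$ is a subbundle of rank $n+1$ of a trivial bundle, $h^0(l,\cA|_l)\leq2n+2$, with equality only if $\widehat T$ is constant along $l$. If $X$ is not linear, both bounds drop. Indeed, the lines through a point do not fill the tangent space at that point, and the Gauss map of $X$ is finite by Zak's theorem \cite{Zak93}.
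\end{proof}

\subsection{A Castelnuovo-type estimate}

\begin{Prop}\label{castelnuovo}
Assume that $a\geq2$, that $\Gamma\to x(\Gamma)$ is birational, and that $\Gamma$ does not have constant direction. Put
\[h=b+1+\min(r,a+b-1),\qquad\theta=\begin{cases}0&\text{if }V=0,\\ a+1&\text{if }V\neq0.\end{cases}\]
\begin{enumerate}
\item For $d\geq3$ and all $\tau$, we have $h_\Gamma(d,\tau)\geq h$.
\item For all $\tau$, we have $h_\Gamma(2,\tau)\geq a+1$, with strict inequality if $V\neq0$.
\item We have $\sum_{\tau\in\C}\max\bigl(0,h-h_\Gamma(2,\tau)\bigr)\leq h-\theta$.
\end{enumerate}
\end{Prop}

\begin{proof}
Replace $\Gamma$ by an irreducible curve in it which has the same span and on which $x$ is still birational. We work on the normalization of this curve. Its degree $\delta$ is at least $r$. Let $\ell\in W^*$ be general, put $z=\ell(x)$, and let $\Delta$ be the divisor of $z$. By the general position theorem \cite{ACGH}, $\Delta$ consists of $\delta$ distinct points, any $a$ of which impose independent conditions on $U$.

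If $R$ is a space of functions on $\Delta$ with no common zero, then
\begin{equation}\label{product}
\dim(R\cdot U|_\Delta)\geq\min(\delta,\dim R+a-1).
\end{equation}
To see this, choose $\Delta_1\subset\Delta$ such that $R\to\C^{\Delta_1}$ is bijective, and a set $\Delta_2$ of at most $a-1$ other points. For a point of $\Delta_1$, some product is non-zero there and vanishes on the rest of $\Delta_1\cup\Delta_2$. For a point of $\Delta_2$, some product is non-zero there and vanishes on the rest of $\Delta_2$. So $R\cdot U$ maps onto $\C^{\Delta_1\cup\Delta_2}$.

\emph{Proof of 1 and 2.} Fix $\tau$ and put $w=v-\tau x$. For general $\ell$, the section $\ell(w)$ has no zero on $\Delta$, because $x$ and $w$ are independent outside a finite set. Let $R=(V+\C\ell(w))|_\Delta$ and $\beta=\dim R$. The sections of $\O(1)$ vanishing on $\Delta$ are the multiples of $z$, so
\[\beta+1=\dim(V+\C z+\C\ell(w)).\]

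Let $P$ be a form of degree $m<d$, and let $\ell_0$ be a linear form with $\ell_0(x)=0$. For $G=\ell^{d-m}P$ and $G=\ell^{d-m-1}\ell_0P$, the section $E_{G,\tau}$ is divisible by $z^{d-m-1}$. The quotients restrict to $\Delta$ as $(d-m)\ell(w)P(x)$ and $\ell_0(v)P(x)$ respectively. Filtering by powers of $z$ and using \eqref{product}, we obtain
\begin{equation}\label{filtration}
h_\Gamma(d,\tau)\geq\sum_{m=0}^{d-1}\min\bigl(\delta,\beta+m(a-1)\bigr).
\end{equation}

Note that $\dim(V+\C z)\geq b-a+1$. Suppose first that $\ell(w)\notin V+\C z$. Then $\beta\geq b-a+1$, and $\beta\geq2$ if $V\neq0$. For $d\geq3$, the first three terms of \eqref{filtration} add up to at least $1+b+\min(r,a+b-1)=h$.

Suppose now that $\ell(w)\in V+\C\ell(x)$ for general $\ell$. Then $r=b$, so $h=2b+1$. We have $\beta\geq b-a$, and we claim that $\beta\geq2$. Otherwise $\dim V\leq1$. Modulo $V$, the linear maps $\ell\mapsto\ell(x)$ and $\ell\mapsto\ell(w)$ are pointwise dependent, and the first has rank at least $2$. Hence the second is a constant multiple of the first. All coordinates of some $v-\alpha x$ then lie in $V$, so $\Gamma$ has constant direction, which was excluded. Thus the first three terms of \eqref{filtration} add up to at least $2+(b-1)+b=h$.

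In both cases, the first two terms add up to at least $\beta+a$. This proves 1 and 2.

\emph{Proof of 3.} The space $U\cdot(U+V)$ contains $z(U+V)$, which has dimension $b+1$ and vanishes on $\Delta$. By \eqref{product}, its restriction to $\Delta$ has dimension at least $\min(\delta,b+a-1)$. So $\dim(U^2+UV)\geq h$.

Choose $h$ independent elements of $U^2+UV$, each of the form $\ell_0(v)\ell'(x)$ with $\ell_0(x)=0$, or of the form $Q(x)$ with $Q$ a quadric. We can take at least $\theta$ of the first form. To these elements we attach the sections
\[E_{\ell_0\ell',\tau}=\ell_0(v)\ell'(x),\qquad E_{Q,\tau}=dQ_x(v)-2\tau Q(x).\]
Apply to them $h$ linear functionals dual to the chosen elements. The resulting square matrix has as determinant a non-zero polynomial in $\tau$, of degree at most $h-\theta$. At each $\tau$ this polynomial vanishes to order at least the corank, which is at least $h-h_\Gamma(2,\tau)$.
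\end{proof}

\section{Positivity of the logarithmic cotangent bundle}\label{s:pos}
\subsection{Conventions}

For $I\subset\{1,\dots,c\}$, let $S_I=\prod_{i\in I}S^{d_i}W^*$. For $F\in S_I$ and $\tau\in\C^I$, put
\[Z_I(F,\tau)=\{E_{F_i,\tau_i}=0\text{ for all }i\in I\}\subset\T.\]
We write $Z_I$ when $F$ and $\tau$ are clear. The non-empty fibres of $Z_I\to X$ are affine spaces.

Let $\overline\T$ be the bundle of lines in $\cA\oplus\O_X$. Its divisor at infinity $\T_\infty$ is the bundle of lines in $\widehat T$, of dimension $2n$. The closure of $Z_I$ meets $\T_\infty$ inside
\[B_I=\{(x,[v])\in\T_\infty\;;\;(dF_i)_x(v)=0\text{ for all }i\in I\}.\]
The equations $dG_x(v)=0$ form a base point free linear system on $\T_\infty$, which is ample if $\deg G\geq2$. By Bertini's theorems, a general $F$ has the following properties, which we assume from now on.

\begin{itemize}
\item[(G1)] The divisor $D$ has simple normal crossings.
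\item[(G2)] For $J\subset I$, the locus in $B_J$ where $F_i(x)=0$ for all $i\in I\setminus J$ is empty or of dimension $2n-|I|$.
\item[(G3)] If $|I|<2n$ and $d_i\geq2$ for all $i\in I$, then $B_I$ is irreducible.
\end{itemize}
By (G2), for every $\tau$,
\begin{equation}\label{noncomplete}
\text{a non-complete component of $Z_I$ has dimension at most $2n+1-|I|$.}
\end{equation}

\subsection{The augmented base locus}

\begin{Def}
An \emph{obstruction} for $F\in S_I$ is a complete irreducible subvariety $\Gamma\not\subset\Sigma$ of positive dimension which lies in $Z_I(F,\tau)$ for some $\tau$. The pair $(I,k)$ is \emph{obstructed} if there is an irreducible variety $\cE$ of such triples $(F,\tau,\Gamma)$, with $\dim\Gamma=k$, which dominates $S_I$.
\end{Def}

Hilbert schemes have countably many components. So if $(I,k)$ is not obstructed, a very general $F\in S_I$ has no obstruction of dimension $k$.

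\begin{Prop}\label{gauss}
Let $c\geq2n$ and $I=\{1,\dots,c\}$. If $(I,1)$ is not obstructed, then $\clog{X}{D}$ is almost ample for general $F$.
\end{Prop}

\begin{proof}
A local section $v$ of $\cA$ defines a logarithmic vector field exactly when each $F_i$ divides $dF_i(v)$. Therefore
\[T_X(-\log D)=\{(v,\tau)\in\cA\oplus\O_X^c\;;\;dF_i(v)=d_i\tau_iF_i\text{ for all }i\}\big/\O_X\cdot(x,(1,\dots,1)).\]
The differences $\tau_i-\tau_j$ are global sections of $L$. Their base locus is $B_I$, and the fibres of the map they define outside $B_I$ are the $Z_I(F,\tau)$ with $\tau$ non-constant.

Since $B_I$ is finite, $L$ is semiample by the Zariski--Fujita theorem (\cite{Laz04}, Remark 2.1.32). By Nakamaye's theorem (\cite{Laz04}, section 10.3; see also \cite{Der24}, section 3.2), $\B_+(L)$ is then the union of the curves on which $L$ has degree zero. Such a curve avoids $B_I$ and lies in some $Z_I(F,\tau)$, with $\tau$ non-constant.

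For very general $F$, the curve must lie in $\Sigma$. So $v=\alpha x$ on it, and $\alpha$ is constant by completeness. Put $J=\{i\;;\;\tau_i\neq\alpha\}$. The curve maps finitely to $D_J$, so $0<|J|<n$. Its points are the classes of $(0,(\tau_i-\alpha)_i)$, so it lies in $\widetilde D_J$. This proves almost ampleness for very general $F$.

Finally, fix a relatively ample line bundle $A$ on the universal family of the varieties $\P(\clog{X}{D})$. There is an $m$ such that the base locus of $L^m\otimes A^{-1}$ lies in $\bigcup_{0<|J|<n}\widetilde D_J$ for a Zariski dense set of $F$. By generic base change, this condition is constructible on a dense open subset of $S_I$. So it holds for general $F$.
\end{proof}

\subsection{Families of obstructions}

Let $(I,k)$ be obstructed, with family $\cE$. We may take $\cE$ stable under $\Aff$, which acts on $\tau$ and $\Gamma$ and fixes $F$. After shrinking $\cE$, the numbers $a$, $b$, $r$, $\dim V$ and
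\[h_i=h_\Gamma(d_i,\tau_i)\]
are constant on it, and so are the equalities that hold between the $\tau_i$. We put
\[e=|I|+k-2n-1.\]
Let $Y_s\subset\T^s$ be the closure of the union of the $\Gamma^s$. It is irreducible.

\begin{Lem}\label{count1}
Let $s\geq1$. For $i\in I$, let $\kappa_i$ be an integer with $\kappa_i\leq h_i$ and $\kappa_i<\min(s,ad_i+1)$. Then
\[\sum_{i\in I}\kappa_i+sk+2\leq\dim Y_s.\]
\end{Lem}

\begin{proof}
Consider the variety of tuples $(F,p_1,\dots,p_s)$, where $(F,\tau,\Gamma)\in\cE$ and $p_j\in\Gamma$. It has dimension at least $\dim S_I+sk+2$. Indeed, for fixed $F$, the projections of the $p_j$ to $X$ move with $sk$ parameters, and $\Aff$ acts freely without changing these projections.

Now fix a general point of $Y_s$. By \eqref{generic}, for all but finitely many values of $\tau_i$, the equations $E_{F_i,\tau_i}(p_j)=0$ impose more than $\kappa_i$ conditions on $F_i$. On a dense open subset of our variety, the values of $\tau_i$ that occur impose $\min(s,h_i)\geq\kappa_i$ conditions. So each $F_i$ lies in a subset of codimension at least $\kappa_i$. Our variety therefore has dimension at most $\dim Y_s+\dim S_I-\sum_i\kappa_i$.
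\end{proof}

\begin{Lem}\label{nolines}
If the general $\Gamma$ is the graph of a section of $\cA$ over a line, then $\sum_{i\in I}d_i\leq4n-2$. If moreover $X$ is not linear, then $\sum_{i\in I}d_i\leq4n-4$.
\end{Lem}

\begin{proof}
By Lemma \ref{lines}, we may apply Lemma \ref{count1} with $\kappa_i=d_i$ and $s$ large. The same lemma gives $\dim Y_s\leq4n+s$, and $\dim Y_s\leq4n-2+s$ if $X$ is not linear.
\end{proof}

\begin{Lem}\label{direction}
Assume that $e\geq1$, or that $e=0$ and $d_i\geq2$ for all $i\in I$. Then the general $\Gamma$ does not have constant direction. In particular, $h_i\geq2$ for all $i$.
\end{Lem}

\begin{proof}
Suppose that $v-\alpha x=fp$ on $\Gamma$, where $f$ is a non-zero section of $\O(1)$. The equations of $Z_I$ become
\[f\cdot(dF_i)_x(p)+d_i(\alpha-\tau_i)F_i(x)=0.\]
Along the divisor of $f$, we thus have $(dF_i)_x(p)=0$ if $\tau_i=\alpha$, and $F_i(x)=0$ otherwise. By (G2), this gives $k-1\leq2n-|I|$, that is, $e\leq0$.

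So $e=0$ and all $d_i\geq2$. The number $\alpha$ and one general point of $\Gamma$ determine the line $\C p$. Each further point then depends on at most $n+1$ parameters, so $\dim Y_3\leq4n+4$. By \eqref{two}, Lemma \ref{count1} applies with $s=3$ and $\kappa_i=2$. It gives $4n+4+k\leq\dim Y_3$, a contradiction.
\end{proof}

\subsection{The case of many components}

\begin{Theo}\label{thmB}
Let $c\geq3n$. Assume that $\deg D\geq4n-1$, or that $X$ is not linear and $\deg D\geq4n-3$. Then $\clog{X}{D}$ is almost ample.
\end{Theo}

\begin{proof}
Suppose that $(I,1)$ is obstructed, with $I=\{1,\dots,c\}$. Here $e=c-2n\geq1$, so all $h_i\geq2$ by Lemma \ref{direction}. If $a\geq2$, Lemma \ref{count1} with $s=3$ and $\kappa_i=2$ gives $2c+5\leq3(2n+1)$. This contradicts $c\geq3n$. So $x(\Gamma)$ is a line.

Since $B_I$ is empty, the map $Z_I\to X$ is injective. Hence $\Gamma$ is the graph of a section over this line, contrary to Lemma \ref{nolines}. We conclude by Proposition \ref{gauss}.
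\end{proof}

\subsection{Obstructions of maximal dimension}\label{s:max}

Let $\lambda$ be the number of indices $i\in I$ with $d_i=1$, and put
\[\wt(I)=\sum_{i\in I}\min(d_i,2),\qquad u=\lambda-2e.\]
Then $\wt(I)+2k=4n+2-u$. We call $(I,k)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $e=0$ and $\lambda=0$;
\item $e\geq1$ and $u\leq1$.
\end{itemize}
If $(I,k)$ is admissible and $k'>k$, then $(I,k')$ and $(I\setminus\{i\},k')$ are admissible.

We will show that no admissible pair is obstructed. Suppose the contrary. Since obstructions have dimension at most $n$, we can choose an obstructed admissible pair $(I,k)$ with $k$ maximal. In this subsection and the next, $(F,\tau,\Gamma)$ is a very general member of the corresponding family $\cE$.

\begin{Lem}\label{component}
The variety $\Gamma$ is a component of $Z_I$. If $e\geq1$, it is also a component of $Z_{I\setminus\{i\}}$ for each $i\in I$. Moreover, $\Gamma$ satisfies the assumptions of Proposition \ref{castelnuovo}.
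\end{Lem}

\begin{proof}
Consider a component of $Z_I$, or of $Z_{I\setminus\{i\}}$, which contains $\Gamma$. If it is complete, it has dimension $k$ by maximality. Otherwise, by \eqref{noncomplete}, its dimension is at most $k-e$ in the first case and $k+1-e$ in the second. This proves the first two claims.

The fibres of $Z_I\to X$ are affine spaces, and $\Gamma$ is a component of $Z_I$. So the fibre over a general point of $x(\Gamma)$ is a single point, and $\Gamma\to x(\Gamma)$ is birational. If $a=1$, then $k=1$ and $\Gamma$ is a graph over a line. As $\wt(I)\geq4n-1$ in this case, Lemma \ref{nolines} excludes it. Lemma \ref{direction} excludes constant direction.
\end{proof}

We need a second count, which keeps track of $\tau$. Let $Y_j'\subset\C^I\times\T^j$ be the closure of the set of tuples $(\tau,p_1,\dots,p_j)$, where $(F,\tau,\Gamma)\in\cE$ and $p_1,\dots,p_j\in\Gamma$. For $j\geq1$, put
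\[\nu_j=\dim Y_j'-\dim Y_{j-1}'-k,\qquad c_j=\#\{i\in I\;;\;h_i\geq j\},\qquad\rho_j=c_j-\nu_j.\]
The span of $\Gamma$ is determined by $r+1$ general points. Together with Lemma \ref{span}, this gives
\begin{equation}\label{nu}
\begin{aligned}
\nu_j&\leq r-1&&\text{for }j\geq r+2,\\
\nu_j&\leq a+b&&\text{for }j\geq b+2,\text{ and also for }j=b+1\text{ if }V=0.
\end{aligned}
\end{equation}
Let $g$ be the number of distinct values taken by the $\tau_i$ with $d_i\geq2$.

\begin{Lem}\label{count2}
For all $s\geq1$, we have $\rho_1+\cdots+\rho_s\leq g+\lambda-2$. Moreover:
\begin{enumerate}
\item $\rho_1\geq e$ and $\rho_2\geq e$;
\item $\rho_j\geq0$ for all $j$;
\item $\rho_j\geq1$ if $e\geq1$ and $c_j\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
As in Lemma \ref{count1}, the tuples $(F,\tau,p_1,\dots,p_s)$ form a variety of dimension at least $\dim S_I+sk+2$. Over a general point of $Y_s'$, the tuple $F$ satisfies $\sum_i\min(s,h_i)=c_1+\cdots+c_s$ independent linear conditions. Hence
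\[c_1+\cdots+c_s+sk+2\leq\dim Y_s'.\]
Since $\dim Y_0'\leq g+\lambda$, this proves the first inequality. For $j\leq2$, we have $c_j=|I|$ and $\nu_j\leq2n+1-k$, which proves 1.

Let $p_1,\dots,p_{j-1}$ be general points of $\Gamma$. The fibre of $Y_j'\to Y_{j-1}'$ over $(\tau,p_1,\dots,p_{j-1})$ has a component $Y\supset\Gamma$ of dimension $k+\nu_j$. A general point of $Y$ lies on a member $\Gamma'$ of the family, with the same $\tau$, which passes through $p_1,\dots,p_{j-1}$.

Suppose that $h_i<j$. These $j-1$ points then impose $h_i$ conditions on the sections $E_{G,\tau_i}$, which is as many as $\Gamma'$ does. So $E_{F_i,\tau_i}$ vanishes on $\Gamma'$, and hence on $Y$. Cutting $Y$ by the $c_j$ remaining equations gives a subset of $Z_I$ whose components have dimension at least $k+\nu_j-c_j$. One of them contains $\Gamma$, so Lemma \ref{component} gives $\nu_j\leq c_j$. If $e\geq1$ and $c_j\geq1$, the same lemma allows us to omit one of these equations, and we get $\nu_j\leq c_j-1$.
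\end{proof}

For $e=0$, the next lemma replaces the third assertion.

\begin{Lem}\label{hodge}
If $e=0$, then $h_i\leq g-1$ for all $i\in I$.
\end{Lem}

\begin{proof}
Fix $i$ and put $J=I\setminus\{i\}$, so that $|J|=2n-k$. We claim that any irreducible family of $k$-dimensional obstructions inside $Z_J$ has dimension at most $1$.

A family of positive dimension lies in a component $T\not\subset\Sigma$ of $Z_J$ of dimension greater than $k$. By maximality of $k$, the component $T$ is not complete, so $\dim T=k+1$ by \eqref{noncomplete}.

On $\overline\T$, let $\xi$ be the class of $\T_\infty$ and let $H$ be the pull-back of the hyperplane class of $X$. The class $A=\xi+2H$ is ample, since $\widehat T^*$ is globally generated. By (G2) and (G3), $\xi\cdot\overline T$ is a positive multiple of
\[[B_J]=\prod_{l\in J}\bigl(A+(d_l-2)H\bigr)\cdot\T_\infty.\]
The exact sequence $0\to\Omega_X(2)\to\cA^*(2)\to\O_X(2)\to0$ gives
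\[(A-2H)\cdot A^{2n-1-m}\cdot H^m\cdot\T_\infty=s_{n-m}(\Omega_X(2))\cdot H^m.\]
Here Segre classes are the push-forwards of the powers of the tautological class. These numbers are non-negative, because $\Omega_X(2)$ is globally generated. Since all $d_l\geq2$, we conclude that
\[\xi^2\cdot A^{k-1}\cdot\overline T\geq0,\qquad\xi\cdot A^k\cdot\overline T>0.\]

On a resolution of $\overline T$, consider the form $\langle M,M'\rangle=M\cdot M'\cdot A^{k-1}$ on divisor classes. By the Hodge index theorem, it has only one positive eigenvalue. Suppose that our family has dimension at least $2$, and let $M$ be the class of the strict transform of a general member. Two distinct members pass through a general point of $T$, so $\langle M,M\rangle>0$. The form is therefore negative semi-definite on $M^\perp$. The members avoid $\T_\infty$, so $\xi\in M^\perp$. As $\langle\xi,\xi\rangle\geq0$, the class $\xi$ lies in the kernel of the form. This contradicts $\langle\xi,A\rangle>0$ and proves the claim.

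We can now bound $\dim\cE$. The choice of $(F_l)_{l\in J}$ and $\tau$ involves at most $\dim S_J+g$ parameters. The choice of $\Gamma$ adds at most one, and then $F_i$ lies in a subspace of codimension $h_i$. So $\dim\cE\leq\dim S_I+g+1-h_i$. On the other hand, $\Aff$ acts freely on the general fibre of $\cE\to S_I$, so $\dim\cE\geq\dim S_I+2$.
\end{proof}

\subsection{Almost ampleness}

\begin{Theo}\label{thmA}
Assume that $\sum_i\min(d_i,2)\geq4n-1$ and, if $c=2n$, that no $d_i$ equals $1$. Then $\clog{X}{D}$ is almost ample.
\end{Theo}

\begin{proof}
The assumptions imply that $c\geq2n$ and that $(\{1,\dots,c\},1)$ is admissible. By Proposition \ref{gauss}, it is enough to reach a contradiction in the situation of subsection \ref{s:max}.

Let $h$ and $\theta$ be as in Proposition \ref{castelnuovo}. Lemma \ref{count2} with $s=2$ gives $g\geq2-u\geq1$. So we may define $h_*$ as the largest $h_i$ with $d_i\geq2$.

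Let $\sigma_j$ be the number of values $\tau_i$, among the $g$ values with $d_i\geq2$, such that $h_\Gamma(2,\tau_i)<j$. By Proposition \ref{castelnuovo},
\begin{equation}\label{sigma}
c_j\geq g-\sigma_j\quad\text{for }j\leq h,\qquad\sigma_1+\cdots+\sigma_h\leq h-\theta.
\end{equation}
If $h_*<h$, then no $d_i$ exceeds $2$, we have $\sigma_h=g$, and the same proposition gives
\begin{equation}\label{allspecial}
g(h-h_*)\leq h-\theta.
\end{equation}

\medskip\noindent\textbf{The case $e=0$.}
Suppose that $\nu_j\leq\nu$ for $h-t<j\leq h$, where $t\geq2$ and $\nu<h$. We claim that
\begin{equation}\label{key}
t(h+1-\nu)+\theta<2h.
\end{equation}
If $h_*\geq h$, then $g\geq h+1$ by Lemma \ref{hodge}. Lemma \ref{count2} and \eqref{sigma} give
\[t(g-\nu)-(h-\theta)\leq g-2.\]
This inequality remains true when $g$ is lowered to $h+1$, which yields \eqref{key}.

If $h_*<h$, then \eqref{allspecial} and $g\geq h_*+1$ force $g=h$, $\theta=0$, and $h_i=h-1$ for all $i$. Lemma \ref{count2} with $s=h-1$ gives $(t-1)(h-\nu)\leq h-2$. Since $(t-2)(h-\nu-1)\geq0$, we get
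\[t(h+1-\nu)\leq2(t-1)(h-\nu)+2\leq2h-2.\]
This proves \eqref{key}. We now contradict it, using \eqref{nu}.

\begin{itemize}
\item If $r\leq a+b-2$, then $h=b+r+1\leq3b-1$. Take $t=b$ and $\nu=r-1$. Since $b\geq2$, we have $t(h+1-\nu)=b(b+3)\geq6b-2\geq2h$.
\item If $r\geq a+b-1$, then $h=a+2b$. Take $\nu=a+b$. Take $t=a+b-1$ if $V\neq0$, and $t=a+b$ if $V=0$, in which case $a=b$. In both cases,
\[t(h+1-\nu)+\theta=(a+b-1)(b+1)+a+1=2h+b(a+b-4)\geq2h.\]
\end{itemize}

\medskip\noindent\textbf{The case $e\geq1$.}

\emph{Step 1: we have $a\geq3$.}
Suppose that $a=2$. If $k=2$, then $\Gamma$ is finite and birational over a plane, hence isomorphic to it. If $k=1$, then $B_I$ is empty, so $Z_I\to X$ is a closed immersion and $\Gamma$ is isomorphic to the plane curve $x(\Gamma)$. In both cases $h^0(\Gamma,\O(1))=3$. Thus $r=2$, and $\dim Y_4\leq3(2n+1)+2$.

Apply Lemma \ref{count1} with $s=4$, taking $\kappa_i=2$ if $d_i=1$ and $\kappa_i=3$ otherwise. We get
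\[|I|+\wt(I)+4k+2\leq6n+5.\]
This contradicts $|I|+k\geq2n+2$ and $\wt(I)+2k\geq4n+1$. Hence $b\geq a\geq3$, and so $h\geq7$ and $h_*\geq4$.

\emph{Step 2: lower bounds for the $\sigma_j$.}
By Lemma \ref{count2}, we have $\rho_3+\cdots+\rho_{h_*}\leq g+u-2$, and each term is at least $1$. So $h_*\leq g+u$, and each term is at most $g+u+1-h_*$. With \eqref{sigma}, we obtain
\begin{equation}\label{lower}
\sigma_j\geq h_*-1-u-\nu_j\geq h_*-2-\nu_j\qquad\text{for }3\leq j\leq\min(h,h_*).
\end{equation}

Suppose that $h_*<h$. Then $(h_*-1)(h-h_*)\leq h$ by \eqref{allspecial}. As $h\geq7$, this fails for $h_*=4$ and for $h_*=h-2$, and by concavity it fails in between. So $h_*=h-1$ and $\sigma_h=g\geq h-2$. By \eqref{sigma}, one of the following therefore holds:
\begin{itemize}
\item[(i)] $h_*\geq h$ and $\sigma_1+\cdots+\sigma_h\leq h$;
\item[(ii)] $h_*=h-1$, $V=0$ and $\sigma_1+\cdots+\sigma_{h-1}\leq2$.
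\end{itemize}

\emph{Step 3: we have $a=b=3$ and $h=9$.}
Suppose that $r\leq a+b-2$, so that $h=b+r+1\leq3b-1$. Sum \eqref{lower} over $j\geq r+2$, using \eqref{nu}. We get $b^2\leq3b-1$ in case (i), and $(b-1)^2\leq2$ in case (ii). Both are false for $b\geq3$.

Hence $h=a+2b$. Summing over $j\geq b+2$, we get $(a+b-1)(b-2)\leq a+2b$ in case (i), and $(a+b-2)(b-3)\leq2$ in case (ii). Both are false for $a\geq3$ and $b\geq4$.

\emph{Step 4: conclusion.}
If $V\neq0$, we are in case (i), and \eqref{lower} gives $\sigma_5\geq1$. This contradicts the second part of Proposition \ref{castelnuovo}.

So $V=0$. Then $\sigma_4=0$ and $\nu_4\leq6$, so \eqref{lower} gives $h_*\leq7+u$. Since $h_*\geq8$, we find $u=1$ and $h_*=8$. It follows that $g\geq7$ and $\lambda=2e+1\geq3$. Therefore $4n+1=\wt(I)+2k\geq19$, and $n\geq5$.

Here $x$ and $v$ take their values in a space $\Pi$ of dimension $4$. Let $[x_j:v_j]$ be five general points of $\Gamma$. If $x_1,v_1,x_2,v_2$ span $\Pi$, then $\dim Y_5\leq2(2n+1)+3\cdot7$. Otherwise $v_2\in\langle x_1,v_1,x_2\rangle$ and $\Pi=\langle x_1,v_1,x_2,x_3\rangle$, so that $\dim Y_5\leq(2n+1)+(n+3)+(n+4)+2\cdot7$. In both cases $\dim Y_5\leq4n+23$.

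Apply Lemma \ref{count1} with $s=5$ and $\kappa_i=2\min(d_i,2)$. We get
\[8n+4+k=2\wt(I)+5k+2\leq4n+23.\]
So $n\leq4$, a contradiction.
\end{proof}

\section{Obstruction lines in projective space}\label{s:lines}

We now take $X=\P^n$. The quadric of rank at most $4$ used below is the one that governs hyperplane arrangements in \cite{Der24}.

\begin{Prop}\label{existence}
Assume that $\deg D\leq4n-3$, or that $\deg D=4n-2$ and some $d_i\geq2$. Then, for general $D$, there is a line $l$ transverse to $D$ such that $T_{\P^n}(-\log D)|_l$ has a non-zero section.
\end{Prop}

\begin{proof}
Fix general vectors $x_0,x_1,v_0,v_1\in W$. Put $x(t)=x_0+tx_1$ and $v(t)=v_0+tv_1$. These define a line $l$ and a non-zero section of $T_{\P^n}|_l$.

Let $G$ be a form of degree $d=\deg D$ such that $G(x(t))$ has $d$ simple roots $t_j$. Our section is logarithmic along $\{G=0\}$ exactly when the $d$ numbers
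\[f_j=dG_{x(t_j)}(v(t_j))\]
vanish. They are locally holomorphic in $(G,x,v)$. Up to a unit, $f_j$ can be computed from the factor of $G$ that vanishes at $x(t_j)$.

It is enough to find one product $G=F_1\cdots F_c$ for which the $f_j$ vanish and have independent differentials with respect to $(x,v)$. Indeed, the implicit function theorem then gives the conclusion on a Euclidean open set of tuples $F$, and the conclusion is a constructible condition.

For a linear factor $\ell$, the function $f_j$ is a unit times
\[Q(\ell)=\ell(x_0)\ell(v_1)-\ell(x_1)\ell(v_0).\]
The quadric $Q\in S^2W$ has rank $\min(4,n+1)$, so it is irreducible. Its first order variations with $(x,v)$ fill the space
\[\mathcal Q=x_0W+x_1W+v_0W+v_1W\subset S^2W,\]
which has dimension $4n-2$ for every $n\geq2$. Evaluations at points of $\{Q=0\}$ span the dual of $\mathcal Q/\C Q$, a space of dimension $4n-3$. If $d\leq4n-3$, we can therefore take for $G$ the product of $d$ general linear forms in $\{Q=0\}$.

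Now let $d=4n-2$. Choose $\ell_0$ vanishing on $l$ with $\ell_0(v(t))\not\equiv0$, and general $\ell_1,\dots,\ell_d\in\{Q=0\}$. Put
\[G=(\ell_1\ell_2+\varepsilon\ell_0^2)\,\ell_3\cdots\ell_d.\]
Since some $d_i\geq2$, this form is a product $F_1\cdots F_c$. All the $f_j$ vanish, because $\ell_0^2$ vanishes to order two along $l$. The differentials of $f_3,\dots,f_d$ are independent. It remains to find two directions which are killed by these differentials, and on which $df_1$ and $df_2$ are independent. We compute $f_1$ and $f_2$ from the quadratic factor.

The first direction is $\dot x=v$, $\dot v=0$. It fixes $Q$, so it is killed by $df_3,\dots,df_d$. It also fixes $t_1$ and $t_2$ to first order, because $f_1=f_2=0$. Along it, we therefore have
\[\dot f_j=2\varepsilon\,\ell_0(v(t_j))^2\qquad(j=1,2).\]
Along a second direction, with $\dot Q=q\in\mathcal Q$, we have $\dot f_j=\gamma_jq(\ell_j)+O(\varepsilon)$ for $j=1,2$, where $\gamma_j\neq0$. The resulting $2\times2$ determinant is $\varepsilon\varphi(q)+O(\varepsilon^2)$. Here $\varphi$ is a combination, with non-zero coefficients, of the evaluations at $\ell_1$ and $\ell_2$.

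So $\varphi$ is a non-zero linear form on $\mathcal Q/\C Q$, and it does not depend on $\ell_3,\dots,\ell_d$. Together with the evaluations at these $4n-4$ general points, it forms a basis of the dual space. We can thus choose $q$ vanishing at $\ell_3,\dots,\ell_d$ with $\varphi(q)\neq0$. The determinant is then non-zero for small $\varepsilon\neq0$.
\end{proof}

\begin{Theo}\label{thmC}
Assume that some $d_i\geq2$. If $\deg D\leq4n-2$, then $\clog{\P^n}{D}$ is not ample modulo boundary. If $\deg D\geq4n-1$, it is almost ample in each of the following cases:
\begin{enumerate}
\item $c\geq3n$;
\item all $d_i\leq2$, and $D$ is not the sum of one hyperplane and $2n-1$ quadrics.
\end{enumerate}
\end{Theo}

\begin{proof}
The section given by Proposition \ref{existence} spans a line subbundle of non-negative degree. This subbundle defines a lift of $l$ on which $L$ has non-positive degree. The lift lies in $\B_+(L)$, and $l\not\subset D$. This proves the first claim.

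Case 1 of the second claim is Theorem \ref{thmB}. In case 2, we have $\sum_i\min(d_i,2)=\deg D\geq4n-1$. If $c=2n$, there is at most one hyperplane, hence none by assumption. So Theorem \ref{thmA} applies.
\end{proof}

\begin{rk}\label{toric}
A large total degree is not sufficient on its own. Let $D$ consist of the $n+1$ coordinate hyperplanes and of $n-1$ hypersurfaces of arbitrary degrees. For a non-scalar diagonal matrix $M$, the graph $v=Mx$ is a complete $n$-fold in $\T$ which satisfies the equations of the hyperplanes. Choose the other $\tau_i$ so that the remaining $n-1$ equations hold at a given general point of this graph. They cut out a complete curve through that point, so $\clog{\P^n}{D}$ is not ample modulo boundary.
\end{rk}

\section{Application to orbifolds}\label{s:app}

We refer to \cite{DR24} for orbifold cotangent bundles. The following consequence has no explicit bound on the multiplicities, in contrast with the results for hyperplanes in \cite{DR24} and \cite{Der24}.

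\begin{Cor}
Let $(X,D)$ be as in Theorem A or Theorem B. There is an integer $m_0$ such that the orbifold cotangent bundle of $\bigl(X,\sum_i(1-1/m_i)D_i\bigr)$ is ample modulo boundary whenever all $m_i\geq m_0$.
\end{Cor}

\begin{proof}
By almost ampleness, there is an $m$ such that the sections $\omega$ of $S^m\clog{X}{D}\otimes\O_X(-1)$ have no common zero on non-zero tangent vectors to $X\setminus D$. Put $m_0=m(\deg D+1)$. The forms
\[F_1\cdots F_c\cdot\omega^{\deg D+1}\in H^0\bigl(X,S^{m_0}\clog{X}{D}\otimes\O_X(-1)\bigr)\]
have the same property.

Let $z_i$ be a local equation of $D_i$. In each monomial of such a form, $dz_i/z_i$ occurs with exponent at most $m_0$, and the coefficient is divisible by $z_i$. On an adapted cover, $z_i^{1/m_i}dz_i/z_i$ is an orbifold $1$-form. So our forms are orbifold forms when all $m_i\geq m_0$. They are twisted by the inverse of an ample line bundle, so the orbifold augmented base locus lies in $D$.
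\end{proof}

\end{document}
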